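\documentclass[reprint,amsmath,amssymb,aps,pra,floatfix]{revtex4-2}
\begin{document}

\title{Single-Shot Kinetic Inductance Thermometry\\
at the Open-Loop Sensitivity Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heat pulses in a cryogenic processor are often neither small nor repeatable.
Kinetic inductance thermometers respond quickly enough to follow them, but a stepped readout tone needs many identical pulses and a fixed tone loses sensitivity once the resonance moves away.
Here, we determine the best sensitivity that a drive without feedback can guarantee, at fixed self-heating, when a resonance of linewidth $\kappa$ may lie anywhere in a range $W$.
Using an exact sum rule, we show that the guaranteed Fisher information is a fraction $1/2+\kappa/(\pi W)+O[(\kappa/W)^{3/2}]$ of that of a tone locked to the resonance, whereas a stepped tone guarantees at most $\pi\kappa/(4W)$.
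An arbitrarily wide range therefore costs only a factor $\sqrt2$ in temperature resolution.
A frequency comb approaches this limit in a single shot, with twice the bandwidth of the locked tone.
For a resonator modelled on a recent $22\,\mathrm{nm}$ TiN thermometer, 33 simultaneous tones cover $192\,\mathrm{MHz}$ and give a reading every $150\,\mathrm{ns}$ rather than every $33\,\mu\mathrm{s}$.
Their worst-case sensitivity is at least $3.1$ times better than that of any stepped tone, at least $11$ times better than that of any fixed tone, and within $11\%$ of the limit.
All results are analytical and apply to a linear resonator with amplifier-limited noise.
\end{abstract}

\maketitle

\section{Introduction}

Control pulses~\cite{Undseth} and ionising radiation~\cite{McEwen} deposit energy in quantum processors on microsecond timescales. Linking an individual gate error to an individual heating event requires a thermometer that records the event the one time it happens. The size of the event is not known beforehand, so the thermometer must stay sensitive over a wide range. It must also dissipate little power, or it will measure its own heating.

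Fast local thermometry has been realised with tunnel junctions~\cite{Gasparinetti} and quantum dots~\cite{Champain}, and superconducting resonators give very high resolution at low bandwidth~\cite{Chatel}. Drayne et al.~\cite{Drayne} recently demonstrated time-resolved thermometry with TiN resonators native to a $22\,\mathrm{nm}$ process~\cite{Swift}. They locate the resonance with a 33-point sweep lasting $33\,\mu\mathrm{s}$, and assemble faster transients by repeating the heat pulse at each probe frequency. The established alternatives are a fixed tone with a linearised response~\cite{Zobrist}, tone tracking by feedback~\cite{Kernasovskiy}, and simultaneous probing at many frequencies~\cite{Jesse,Rouble24}, which Ref.~\cite{Drayne} also suggests. On the theoretical side, Lau and Clerk~\cite{Lau} showed that at fixed photon number no multi-tone drive outperforms the best single tone. Placing that tone requires the resonant frequency to be known already. Worst-case input design has been studied under a bound on input power~\cite{Rojas}, and frequency-integrated information bounds are known for qubit sensors~\cite{Polloreno}. To our knowledge, the best sensitivity available at fixed self-heating, when the resonance is not known, has not been determined.

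In this paper, we find that limit for both static and time-varying temperatures. We then show that a frequency comb approaches it, with explicit guarantees for a finite number of tones, a finite measurement time and finite noise. At equal self-heating, the comb reduces the worst-case variance of the time-resolved protocol of Ref.~\cite{Drayne} by a factor that grows linearly with the range, and it needs only one heat pulse. We report no new measurements or simulations.

\section{Kinetic Inductance Readout}

We describe the thermometer by the input--output equations of a single mode measured in reflection~\cite{Gardiner},
\begin{equation}
\dot a=-\lambda a+\sqrt{\kappa_{\mathrm e}}\,b,\qquad
y=b-\sqrt{\kappa_{\mathrm e}}\,a+\xi ,
\label{eq:model}
\end{equation}
where $|a|^2$ is the stored photon number, $b$ is the drive and $y$ is the demodulated $IQ$ record. The amplifier noise $\xi$ is circular Gaussian with $\langle\xi^*(t)\xi(t')\rangle=N\delta(t-t')$. The film temperature enters through $\lambda(T)=\gamma+i\omega_{\mathrm r}$, where $2\gamma=\kappa=\kappa_{\mathrm e}+\kappa_{\mathrm i}$ is the sum of the coupling and internal loss rates. We take the calibration to be smooth with $d\omega_{\mathrm r}/dT<0$, as observed in Ref.~\cite{Drayne}. We neglect $d\kappa_{\mathrm e}/dT$, which is smaller than $d\omega_{\mathrm r}/dT$ by a factor of order $\kappa/\omega_{\mathrm r}$.

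The variance of an unbiased temperature estimate is at least $1/F$, where $F=(2/N)\int|\partial_T\langle y\rangle|^2dt$ is the Fisher information~\cite{Kay}. For components $e^{-i\nu t}$, Eq.~\eqref{eq:model} gives $\tilde a=\sqrt{\kappa_{\mathrm e}}\chi\tilde b$ and $\partial_T\tilde a=-\lambda'\chi\tilde a$, with $\chi=1/(\lambda-i\nu)$ and $\lambda'=d\lambda/dT$. Hence
\begin{equation}
F=\frac{2\kappa_{\mathrm e}|\lambda'|^2}{N}\int|\chi|^2|\tilde a|^2\,\frac{d\nu}{2\pi}.
\label{eq:F}
\end{equation}
For a measurement of duration $t_{\mathrm m}$, the corresponding bandwidth-normalised sensitivity in the convention of Ref.~\cite{Drayne} is $\delta T=\sqrt{t_{\mathrm m}/F}$.

The readout dissipates a power $\hbar\omega_{\mathrm r}\kappa_{\mathrm i}|a|^2$ on the chip. We therefore compare protocols under the same heating budget,
\begin{equation}
\bar n\equiv\frac1{t_{\mathrm m}}\int|a|^2dt\le n_0 ,
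\label{eq:budget}
\end{equation}
where the integral includes the final ring-down and the inequality must hold at every temperature in the range. Since $|\chi|\le1/\gamma$, Eq.~\eqref{eq:F} gives $F\le F_0$ and $\delta T\ge\delta T_0$, with
\begin{equation}
F_0=\frac{2\kappa_{\mathrm e}n_0t_{\mathrm m}|\lambda'|^2}{N\gamma^2},\qquad
\delta T_0=\frac{\gamma}{|\lambda'|}\sqrt{\frac{N}{2\kappa_{\mathrm e}n_0}} .
\label{eq:ideal}
\end{equation}
This is the known optimum, reached by a tone exactly on resonance~\cite{Lau}. It also bounds feedback protocols: the drive is then a known function of the past record, and Eq.~\eqref{eq:F} holds after averaging over records. We define the efficiency $\eta=F/F_0$, so that $\delta T=\delta T_0/\sqrt\eta$. The amplifier noise and the responsivity of the film both cancel from $\eta$.

\section{Open-Loop Sensitivity Limit}

We call a drive open-loop if it does not depend on the record. This covers all sweeps, chirps, pulses, combs and known noise waveforms. We first hold $\kappa$, $\kappa_{\mathrm e}$ and $n_0$ constant, and relax this at the end of the section.

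Let $\omega_{\mathrm r}$ span an interval of width $W$ centred on $\omega_{\mathrm c}$. With $x=(\omega_{\mathrm r}-\omega_{\mathrm c})/\gamma$ and $z=(\nu-\omega_{\mathrm c})/\gamma$, the range is $|x|\le w$, where $w=W/\kappa$. Writing $p(x)=1/(1+x^2)$, Eqs.~\eqref{eq:F}--\eqref{eq:ideal} become
\begin{equation}
\begin{aligned}
E(x)\equiv\bar n/n_0&=\int p(x-z)\,S(dz),\\
\eta(x)&=\int p^2(x-z)\,S(dz),
\end{aligned}
\label{eq:kernels}
\end{equation}
where $S(dz)=\kappa_{\mathrm e}|\tilde b|^2d\nu/(2\pi\gamma^2n_0t_{\mathrm m})\ge0$ is the drive spectrum.

Let $\eta_*(w)$ be the supremum of $\min_{|x|\le w}\eta(x)$ over all spectra with $E\le1$ throughout the range. Our central result is that, for every $w>2/\pi$ and $g>0$,
\begin{equation}
\frac{\pi/2-2/(3g^3)}{2\arctan(w+g)}\le\eta_*(w)\le\frac{1}{2-4/(\pi w)} .
\label{eq:limit}
\end{equation}
With $g=\sqrt w$, the two sides agree through order $1/w$:
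\begin{equation}
\eta_*(w)=\frac12+\frac1{\pi w}+O(w^{-3/2}).
\label{eq:asymptote}
\end{equation}

\paragraph{A sum rule bounds every drive.}
With $\hat f(k)=\int f(x)e^{-ikx}dx$, the two kernels have transforms
\begin{equation}
\hat p=\pi e^{-|k|},\qquad \widehat{p^2}=\frac\pi2(1+|k|)e^{-|k|}.
\label{eq:FT}
\end{equation}
Consider the probability density
\begin{equation}
G(x)=\int_0^\infty e^{-s}\frac{s}{\pi(s^2+x^2)}\,ds ,
\end{equation}
whose transform is $\int_0^\infty e^{-s-s|k|}ds=1/(1+|k|)$. By Eq.~\eqref{eq:FT}, $G*p^2=p/2$. Integrating this identity against $S$, with all integrands non-negative, gives
\begin{equation}
\int_{-\infty}^{\infty}G(x)\,\eta(x)\,dx=\tfrac12E(0).
\label{eq:sumrule}
\end{equation}
A fixed weighted average of the information thus equals half the normalised energy stored at the centre of the range, whatever the waveform. The weight of $G$ outside the range is
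\begin{equation}
\int_0^\infty e^{-s}\,\frac2\pi\arctan\frac sw\,ds\le\frac2{\pi w}.
\end{equation}
Since $\eta\ge0$ everywhere and $E(0)\le1$, Eq.~\eqref{eq:sumrule} implies $[1-2/(\pi w)]\min\eta\le1/2$. This is the upper bound in Eq.~\eqref{eq:limit}.

\paragraph{A flat spectrum meets the bound.}
Give $S$ the constant density $1/[2\arctan(w+g)]$ on $|z|\le w+g$. Then $E$ is largest at $x=0$, where it equals one. For $|x|\le w$, the band extends at least $g$ beyond $x$ on each side. It therefore captures all of $\int p^2=\pi/2$ except for at most $2\int_g^\infty x^{-4}dx=2/(3g^3)$. This is the lower bound in Eq.~\eqref{eq:limit}.

\paragraph{Fixed and stepped tones fall short.}
A fixed tone has $\eta=Ep$ and lies at least $w$ from one end of the range. However its output is processed,
\begin{equation}
\min\eta_{\mathrm{fixed}}\le\frac1{1+w^2}.
\label{eq:fixed}
\end{equation}

In the time-resolved protocol of Ref.~\cite{Drayne}, each frequency is held for a complete heating and cooling trace, so the budget applies to each setting separately. We call this a stepped tone. A setting at $z$ with weight $\sigma$ must satisfy $\sigma p(x-z)\le1$ across the range. If $|z|\le w$, then $\sigma\le1$ and $\int_{-w}^w\sigma p^2dx\le\pi/2$. If $|z|>w$, the range lies on one side of $z$ and $\int_{-w}^w\sigma p^2dx\le\int_0^\infty p\,dx=\pi/2$. Averaging over settings, with any dwell times, gives
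\begin{equation}
\min\eta_{\mathrm{stepped}}\le\frac{\pi}{4w}.
\label{eq:stepped}
\end{equation}
For a wide range, the flat spectrum therefore lowers the worst-case variance by a factor of at least $2w/\pi$. A sweep repeated faster than the film can respond escapes Eq.~\eqref{eq:stepped}, because it acts as a broadband drive, but it remains subject to Eq.~\eqref{eq:limit}.

\paragraph{The limit survives a varying linewidth.}
Let $\kappa$, $\kappa_{\mathrm e}$ and $n_0$ be fixed positive continuous functions of $(\omega_{\mathrm r}-\omega_{\mathrm c})/W$, and let $W/\kappa\to\infty$. Choose $|\tilde b(\nu)|^2/t_{\mathrm m}=n_0\kappa/\kappa_{\mathrm e}$, evaluated at $\omega_{\mathrm r}=\nu$ and continued as a constant for $\sqrt{W/\kappa}$ linewidths beyond each end. Both kernels become narrow on the scale over which this spectrum varies, so $E\to1$ and $\eta\to1/2$ uniformly. A vanishing reduction in power then enforces $E\le1$.

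Conversely, take a sub-range of $\sqrt{W/\kappa}$ linewidths. Within it the three parameters differ from their central values by factors that tend to one. Changing $\gamma$ by a factor $r\ge1$ or $1/r$ changes $\gamma^2|\chi|^4$ by at most $r^2$ at every $\nu$. The upper bound therefore holds on this sub-range up to a factor that tends to one. Hence $\eta_*\to1/2$ for any such calibration and heating budget.

\section{Comb Readout \& Benchmarking}

A thermometer must return readings at finite intervals, so we replace the flat band by a drive of period $\tau$. We use $M\ge3$ tones of equal amplitude and arbitrary phase, spaced by $2\pi/\tau$. In reduced units the spacing is $d=2\pi/u$, where $u=\gamma\tau$. The outermost tones lie at least $g$ beyond the ends of the range.

Each period of the record forms one frame. In steady state, its Fourier coefficients, divided by those of the drive, are the reflection coefficients
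\begin{equation}
r_j=1-\frac{\kappa_{\mathrm e}}{\lambda(T)-i\nu_j}
\label{eq:r}
\end{equation}
plus independent Gaussian noise of equal variance. The reading is the least-squares value of $T$. This is the maximum-likelihood estimate, and it attains the variance $1/F$ in the small-noise limit~\cite{Kay}.

If each tone has weight $1/\Lambda$ in $S$, with $\Lambda=(u/2)\coth(u/2)$, then throughout the range $E\le1$ and
\begin{equation}
\eta\ge\tanh\frac u2\left[\frac{1-\epsilon}{2}-\frac{2}{3\pi g^3}\right],
\label{eq:comb}
\end{equation}
where $\epsilon=2\sum_{m\ge1}(1+mu)e^{-mu}$.

To show this, we first extend the comb to infinity. Poisson summation gives $\sum_jf(x-jd)=(u/2\pi)\sum_m\hat f(mu)e^{imux}$, so by Eq.~\eqref{eq:FT}
\begin{equation}
\sum_jp\le\frac u2\sum_me^{-|m|u}=\Lambda,\qquad
\sum_jp^2\ge\frac u4(1-\epsilon).
\end{equation}
Removing the added tones can only lower the first sum. Their distances from the resonance are at least $g+d,\,g+2d,\dots$ on each side, so they contribute at most $(2/d)\int_g^\infty x^{-4}dx=u/(3\pi g^3)$ to the second. Dividing by $\Lambda$ gives Eq.~\eqref{eq:comb}.

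The argument involves only one temperature at a time. If the linewidth varies, Eq.~\eqref{eq:comb} therefore still bounds the information per stored photon, $\eta/E$, with $u$ and $g$ computed from the local linewidth.

\paragraph{The comb is within $11\%$ of the limit.}
The nearest thermometer of Ref.~\cite{Drayne} has $L_{\mathrm k}=131\,\mathrm{nH}$ and $C_{\mathrm{total}}=407\,\mathrm{fF}$, giving a resonance at $689\,\mathrm{MHz}$. We interpret the quoted $15\,\mathrm{ns}$ ring-up time as $1/\kappa$, so that $\kappa/2\pi=10.6\,\mathrm{MHz}$, and hold $\kappa$ constant for this comparison.

We choose $M=33$, $u=5$ and $g=2$. The frame lasts $150\,\mathrm{ns}$ and $w=16d-g=18.1$. This corresponds to $W/2\pi=192\,\mathrm{MHz}$, or a $92\%$ rise in $L_{\mathrm k}$. With $\epsilon=0.0819$ and $\Lambda=2.534$, Eq.~\eqref{eq:comb} gives $\eta\ge0.4267$, while Eq.~\eqref{eq:limit} gives $\eta_*\le0.5183$.

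Table~\ref{tab:benchmark} compares the protocols. The comb improves the worst-case $\delta T$ by at least $3.1$ over a stepped tone, a factor of $9.8$ in averaging time, and by at least $11.8$ over a fixed tone. Its frame is $220$ times shorter than the sweep used in Ref.~\cite{Drayne}.

\begin{table}[!htbp]
\caption{\label{tab:benchmark}\textbf{Worst-case sensitivity at equal self-heating.} Entries are $\max_T\delta T/\delta T_0$, for the example in the text and to leading order for a wide range (with $u,g\gg1$ for the comb).}
\begin{ruledtabular}
\begin{tabular}{lccc}
Readout & Eq. & $w=18.1$ & $w\gg1$\\
\hline
Fixed tone & \eqref{eq:fixed} & $\ge18.1$ & $\ge w$\\
Stepped tone & \eqref{eq:stepped} & $\ge4.80$ & $\ge\sqrt{4w/\pi}$\\
Comb & \eqref{eq:comb} & $\le1.531$ & $\sqrt2$\\
Best open-loop drive & \eqref{eq:limit} & $\ge1.389$ & $\sqrt2$\\
\end{tabular}
\end{ruledtabular}
\end{table}

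The static benchmark of Ref.~\cite{Drayne} uses a $7\,\mathrm{MHz}$ window placed on a resonance that has already been located. We claim no gain in that setting. If its noise obeys Eq.~\eqref{eq:model}, however, the measured sensitivity cannot be better than $\delta T_0$. At the same photon number, the comb then retains that sensitivity to within a factor $1.54$ over a window $27$ times wider.

\paragraph{The reading is unambiguous and tolerates drift.}
Reference~\cite{Drayne} prefers a sweep to a fixed tone for its monotonic response and its stability. The comb keeps both properties. Suppose the line multiplies every $r_j$ by an unknown complex gain $A\ne0$. The function $Ar(\nu)$ is a M\"obius transformation of $\nu$, so three tones determine it. Its pole gives $\omega_{\mathrm r}$, and hence $T$, independently of $A$.

Fitting $A$ in every frame removes the component of $\partial_Tr_j\propto\chi_j^2$ along the vector $(r_j)$. The fraction of information lost is
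\begin{equation}
c=\frac{|\sum_jr_j^*\chi_j^2|^2}{\sum_j|r_j|^2\sum_j|\chi_j|^4}
\le\frac{\Lambda}{\eta\,(M-\Lambda)} .
\end{equation}
Here we used $\sum p_j\le\Lambda$ and $\sum p_j^2=\eta\Lambda$, with $p_j=\gamma^2|\chi_j|^2$, and the fact that $|r_j|^2=1-\kappa_{\mathrm e}\kappa_{\mathrm i}|\chi_j|^2$ lies between $1-p_j$ and $1$. For our example $c<0.2$, so $\delta T$ rises by less than $12\%$. For a single tone $c=1$ and no information remains.

\paragraph{Gross errors in one frame are exponentially rare.}
Fisher information does not account for a fit that selects the wrong part of the range. For the comb above, at constant linewidth and any noise level, the estimate from one frame satisfies
\begin{equation}
\Pr\left(|\hat\omega_{\mathrm r}-\omega_{\mathrm r}|\ge\kappa\right)\le(1+0.6w)\,e^{-\rho/28},
\label{eq:outlier}
\end{equation}
where $\rho=2\kappa_{\mathrm e}n_0\tau/N$.

To derive this, we write the frame as a real vector with mean $\mathbf s(x)$ and independent noise of unit variance. Then $\|d\mathbf s/dx\|^2=\rho\eta\le\rho$. For a trial position $x_1$, the identity $\chi-\chi_1=(\lambda_1-\lambda)\chi\chi_1$ gives the distance $D=\|\mathbf s(x_1)-\mathbf s(x)\|$ as
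\begin{equation}
D^2=\frac\rho\Lambda(x_1-x)^2\sum_jp(x-z_j)\,p(x_1-z_j).
\end{equation}
When $|x_1-x|\ge2$, the tones nearest to $x$ and to $x_1$ are distinct, because $d<2$. We keep only these two terms. Since $\Delta^2p(\Delta+d/2)$ increases with $\Delta>0$,
\begin{equation}
D^2\ge\frac{8\rho}{\Lambda}\,p(d/2)\,p(2+d/2)>0.286\,\rho .
\end{equation}
The fit can prefer $x_1$ only if the noise component $X(x_1)$ along the unit vector $\mathbf e=[\mathbf s(x_1)-\mathbf s(x)]/D$ reaches $D/2$. For $h\ge0$ and any interval, Rice's level-crossing formula gives~\cite{Davies}
\begin{equation}
\Pr(\sup X\ge h)\le e^{-h^2/2}\left[\frac12+\frac1{2\pi}\int\left\|\frac{d\mathbf e}{dx_1}\right\|dx_1\right].
\end{equation}
Here $\|d\mathbf e/dx_1\|\le\sqrt\rho/D<1.87$, and the trial positions form at most two intervals of total length at most $2w$. Setting $h^2=0.286\rho/4$ yields Eq.~\eqref{eq:outlier}.

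As an illustration, assume critical coupling, a $2\,\mathrm K$ amplifier ($N\approx60$) and $n_0=3000$. The readout dissipates $46\,\mathrm{fW}$, and the Kerr coefficient of Ref.~\cite{Swift} implies a mean shift of only $16\,\mathrm{kHz}$. Then $\rho=500$, the Cram\'er--Rao frequency uncertainty per frame is below $0.37\,\mathrm{MHz}$, and the probability of a gross error is below $3\times10^{-7}$.

\section{Time-Resolved Thermometry}

The record also carries information about changes that are faster than one frame. Let the film temperature be $T+\sqrt2\,\vartheta\cos(\Omega t+\phi)$. We define $\eta_\Omega$ as the Fisher information for the amplitude $\vartheta$ at $\vartheta=0$, averaged over the known phase $\phi$ and divided by $F_0$. For constant linewidth, the best worst-case efficiency of an open-loop drive tends, as $w\to\infty$, to
\begin{equation}
\eta_\infty(\Omega)=\frac{1}{2\,(1+\Omega^2/\kappa^2)} .
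\label{eq:dynamic}
\end{equation}

The modulation scatters each component of the stored field into two sidebands, which the resonator then filters. Averaging over $\phi$ removes their cross term. The steps leading to Eq.~\eqref{eq:kernels} therefore give $\eta_\Omega(x)=\int q(x-z)S(dz)$, with
\begin{equation}
q(x)=\tfrac12p(x)\left[p(x+v)+p(x-v)\right],
\end{equation}
where $v=\Omega/\gamma$. By the convolution theorem,
\begin{align}
\hat q(k)&=\frac\pi2\int e^{-|s|-|k-s|}\cos(vs)\,ds\nonumber\\
&=\pi\eta_\infty e^{-|k|}\left[\frac{1+\cos kv}{2}+\frac{\sin|k|v}{v}\right].
\label{eq:qhat}
\end{align}
In particular, $\int q\,dx=\pi\eta_\infty$.

\paragraph{One comb serves all modulation frequencies.}
The bracket in Eq.~\eqref{eq:qhat} has modulus at most $1+|k|$, and $q(x)\le(|x|-v)^{-4}$ for $|x|>v$. These are the only estimates needed to repeat the derivation of Eq.~\eqref{eq:comb}. Whenever the comb extends $g+v$ beyond the resonance on both sides,
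\begin{equation}
\eta_\Omega\ge\tanh\frac u2\left[(1-\epsilon)\,\eta_\infty(\Omega)-\frac2{3\pi g^3}\right],
\end{equation}
which approaches Eq.~\eqref{eq:dynamic} for large $u$ and $g$.

\paragraph{No other open-loop drive does better.}
Let $\mu=\sqrt w$, $J(z)=\int_{|x|\le w-2\mu}q(x-z)dx$ and $K(z)=\int_{|x|\le w}p(x-z)dx$. For $|z|\le w-\mu$, we have $J\le\pi\eta_\infty$ and $K\ge\pi-2/\mu$. For $|z|>w-\mu$, every $x$ in the first integral has $|x-z|\ge\mu$, so $J\le p(\mu-v)K\le\eta_\infty K$ once $w$ is large enough. In both cases $J\le\eta_\infty K/[1-2/(\pi\mu)]$. The budget gives $\int K\,S(dz)\le2w$, so integrating against $S$ yields
\begin{equation}
\min_{|x|\le w}\eta_\Omega\le\frac{\eta_\infty(\Omega)}{(1-2/\mu)\,[1-2/(\pi\mu)]}.
\end{equation}
This completes the derivation of Eq.~\eqref{eq:dynamic}.

\paragraph{The bandwidth is twice that of a locked tone.}
A tone held on the mean resonance has $\eta_\Omega=q(0)=1/(1+4\Omega^2/\kappa^2)$. Its information halves at $\Omega=\kappa/2$, whereas Eq.~\eqref{eq:dynamic} halves at $\Omega=\kappa$. For $\Omega>\kappa/\sqrt2$, or $7.5\,\mathrm{MHz}$ in our example, the flat spectrum is therefore more sensitive than a tone that tracks the mean resonance perfectly.

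\section{Response to Abrupt Heating}

Suppose the temperature jumps at $t=0$ to an unknown value in the range. By Eq.~\eqref{eq:model}, the difference between the field and its new periodic state decays exactly as $e^{-\lambda t}$. After one $150\,\mathrm{ns}$ frame it has fallen to $e^{-5}=0.7\%$ of its initial amplitude, whatever the size of the jump. The comb has no lock to reacquire.

Feedback can recover the remaining factor $\sqrt2$ for slow signals, but not during its latency $t_{\mathrm d}$. The field stored at $t=0$ is equivalent to an impulse in $b$, and the drive arriving before $t_{\mathrm d}$ cannot depend on the new temperature. The information emitted by $t_{\mathrm d}$ is at most that obtained by switching the drive off at $t_{\mathrm d}$ and recording the whole ring-down. That measurement is open-loop, so Eq.~\eqref{eq:limit} bounds it in terms of its own heating budget.

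The loopback delay measured in Ref.~\cite{Drayne} implies $t_{\mathrm d}\gtrsim180\,\mathrm{ns}$ for room-temperature feedback through the same lines. Over this interval, which exceeds one comb frame, the open-loop limit applies to tone tracking as well.

\section{Outlook}

We have shown that a kinetic inductance thermometer need not trade range against sensitivity. At fixed self-heating, a comb covers any number of linewidths in a single shot for a factor approaching $\sqrt2$ in resolution, and the sum rule shows that no open-loop drive can remove this factor. The corresponding penalty for stepped and fixed tones grows without bound.

These gains are predictions of Eq.~\eqref{eq:model}, and three questions remain. First, they need to be tested on a device, which requires a multi-tone source and a wideband receiver but no change to the chip. The resonance in Ref.~\cite{Drayne} broadens on warming, which reduces the number of linewidths in the range and therefore the gains in Table~\ref{tab:benchmark}. Intrinsic film noise and the time the film takes to follow the substrate are also outside the model.

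Second, our budget limits the mean stored energy, and the energy varies within a frame. For tones in phase, the peak exceeds the mean by roughly $\kappa\tau=10$. If peak current rather than heating set the limit, this would cancel the sensitivity gain over a stepped tone at $w\approx18$, although single-shot operation and the scaling with $w$ would remain. Optimised phases~\cite{Schroeder} may lower the peak without changing $\eta$.

Finally, a strongly driven kinetic inductor can have enhanced responsivity~\cite{Swift,Rouble26}. Whether a sum rule like Eq.~\eqref{eq:sumrule} holds in that nonlinear regime is open.

\end{document}
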